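\documentclass[11pt]{article}

\usepackage{amssymb, amsmath, amsthm}
\usepackage[left=1in,top=1in,right=1in]{geometry}
\usepackage{enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\title{On Drawing 2-Degenerate Graphs in Three Layers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We consider a problem posed by Eppstein. Given a 2-degenerate graph, we want to draw it with straight-line edges and split its edges into as few crossing-free layers as possible. Jain, Ricci, Rollin and Schulz showed that the number of layers needed in the worst case is three or four. We prove that it is three, and that the layers can be taken to be forests. We also construct a 2-degenerate graph with three pairwise crossing edges in every straight-line drawing. It follows that $60^\circ$ is the threshold for the crossing angle that can be guaranteed in drawings of 2-degenerate graphs.
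\end{abstract}

\section{Introduction}

Let $G$ be a finite simple graph. A \emph{drawing} of $G$ represents its vertices by distinct points of the plane and its edges by straight-line segments, so that no vertex lies in the relative interior of an edge. Two edges \emph{cross} if their relative interiors meet. A \emph{layer} of a drawing is a set of edges no two of which cross.

The \emph{geometric thickness} of $G$ is the least $k$ for which the edges of some drawing of $G$ can be partitioned into $k$ layers~\cite{deh,kainen}. If the layers must be forests, we get the \emph{geometric arboricity} of $G$~\cite{dw}. We call $G$ \emph{$d$-degenerate} if its vertices can be ordered so that each has at most $d$ earlier neighbors.

The 1-degenerate graphs are the forests, and they need just one layer. Eppstein~\cite{eppstein} constructed 3-degenerate graphs of arbitrarily large geometric thickness. He asked whether a 2-degenerate graph can need more than two layers, and whether the number of layers it needs is bounded. A theorem of Duncan~\cite{duncan} gives the bound $O(\log n)$ for graphs on $n$ vertices. Jain, Ricci, Rollin and Schulz~\cite{jrrs} proved that four crossing-free forests always suffice and that two layers sometimes do not. This left the exact answer open, for both parameters. The main purpose of this paper is to determine it.

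\begin{theorem}
\label{thm:upper}
Let $0<\varepsilon<30^\circ$. Every 2-degenerate graph has a drawing whose edges can be partitioned into three crossing-free forests, and in which any two crossing edges make an angle larger than $60^\circ-2\varepsilon$.
\end{theorem}

Three pairwise crossing edges are the simplest obstruction to two layers. They are not the only one, as segments no three of which cross pairwise may need arbitrarily many layers~\cite{pawlik}. Hence the lower bound of~\cite{jrrs} does not imply that this obstruction must occur. We show that it must.

\begin{theorem}
\label{thm:lower}
There is a 2-degenerate graph every drawing of which contains three pairwise crossing edges.
\end{theorem}

Among any three lines, two make an angle of at most $60^\circ$. Thus the two theorems give the following.

\begin{corollary}
The largest geometric thickness and the largest geometric arboricity of a 2-degenerate graph are both equal to three. For $\alpha<60^\circ$ every 2-degenerate graph has a drawing with all crossing angles at least $\alpha$, and for $\alpha>60^\circ$ this is false.
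\end{corollary}

Our proof of Theorem~\ref{thm:lower} draws in part on the proof by Fulek and Neuwirth~\cite{fn} that no large set of lines is universal for trees. They use Ramsey-type arguments to make a hypothetical drawing uniform with respect to a grid of regions. From each vertex there then issue narrow tubes of all colors, which trap its descendants, and the descendants eventually run out of room because a segment cannot cross a line twice. In Theorem~\ref{thm:lower} the tubes are the rows and columns of a grid formed by edges of the drawing, and they trap the graph.

We also owe much to~\cite{jrrs}. Placing a new vertex where free rays from its two neighbors meet is the method of that paper. What is new here is the choice of three directions at $120^\circ$, together with Lemma~\ref{lemma:escape}, which provides free rays from every point. The graph in Theorem~\ref{thm:lower} is a subgraph of one of the graphs considered in~\cite{jrrs}. The plan of finding a grid, keeping new vertices inside it, and joining a vertex to the four corners comes from there too. Since we have no partition into two layers at our disposal, we prove each of these steps anew and use a different final configuration.

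Section 2 collects two classical results and two geometric lemmas. Theorem~\ref{thm:upper} is proved in Section 3, and Theorem~\ref{thm:lower} in Section 4. Section 5 contains some remarks and questions.

\section{Preliminaries}

We write $[m]=\{1,\ldots,m\}$. A drawing is in \emph{general position} if no three vertices are collinear. A sufficiently small perturbation of the vertices does not change which pairs of edges cross.

We need the product Ramsey theorem (see~\cite{grs}) and a special case of the Hanani--Tutte theorem~\cite{tutte}.

\begin{lemma}
\label{lemma:ramsey}
For all $k,l\ge 0$ and $m,c\ge1$ there is an $M$ with the following property. For every $c$-coloring of $\binom{[M]}{k}\times\binom{[M]}{l}$ there are $m$-element sets $I,J\subseteq[M]$ such that $\binom{I}{k}\times\binom{J}{l}$ is monochromatic.
\end{lemma}

\begin{lemma}
\label{lemma:k33}
If $K_{3,3}$ is drawn in the plane with polygonal arcs as edges, then two edges with no common end vertex intersect.
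\end{lemma}

Let $C$ be an open interval of directions of length less than $180^\circ$. A finite family $\mathcal{R}$ of closed rays is \emph{$C$-regular} if
\begin{enumerate}[(i)]
\item the directions of the rays belong to $C$ and are pairwise distinct; and
\item every point common to two of the rays is the starting point of at least one of them.
\end{enumerate}
A ray starting at a point $p$ is \emph{free} for $\mathcal{R}$ if its direction belongs to $C$, it is parallel to no ray of $\mathcal{R}$, and it meets the rays of $\mathcal{R}$ in no point other than $p$. Adding a free ray to a $C$-regular family gives a $C$-regular family.

The next lemma says that a regular family traps no point. The point is allowed to lie on rays of the family.

\begin{lemma}
\label{lemma:escape}
Let $\mathcal{R}$ be a $C$-regular family and let $p$ be any point. There is a nonempty open interval of directions in which the ray from $p$ is free for $\mathcal{R}$.
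\end{lemma}

\begin{proof}
Choose coordinates with origin $p$ in which $C$ consists of the directions pointing to the right with slope in $(-\delta,\delta)$. Let $L_s$ be the ray from $p$ to the right with slope $s$. Call $s$ \emph{critical} if it is the slope of a ray of $\mathcal{R}$, or if $L_s$ contains a starting point other than $p$. The critical slopes cut $(-\delta,\delta)$ into finitely many open intervals.

If $s$ is not critical, then $L_s$ meets a ray of $\mathcal{R}$ whose line contains $p$ at most in $p$. So we disregard such rays. Any other ray $R\in\mathcal{R}$ lies on a line $y=\sigma x+\eta$ with $\eta\neq0$. We call $R$ \emph{low} if $\eta<0$, and \emph{high} if $\eta>0$. The ray $L_s$ can hit $R$ only at the abscissa
$$x_R(s)=\frac{\eta}{s-\sigma},$$
which must be positive. Hence a low ray is hit only when $s<\sigma$, and a high ray only when $s>\sigma$. In both cases $x_R(s)$ increases to infinity as $s$ approaches $\sigma$. Since $R$ is unbounded to the right, we have:

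\medskip
\noindent $(\ast)$\quad If $L_s$ hits $R$ and $s'$ lies strictly between $s$ and $\sigma$, then $L_{s'}$ hits $R$ at a point other than its starting point.
\medskip

As $s$ runs through one of our open intervals, the set of rays hit by $L_s$ does not change. By (ii), neither does the order in which they are hit. If on some interval no ray is hit, we are done. Otherwise we call an interval low or high according to the first ray hit.

The leftmost interval lies below the slopes of all rays of $\mathcal{R}$, so it is low. Similarly, the rightmost one is high. Thus there is a critical slope $s^*$ with a low interval immediately to its left and a high interval immediately to its right. Let $R$ and $R'$ be the first rays hit on these two intervals. Their slopes satisfy $\sigma\ge s^*\ge\sigma'$, and $\sigma\ne\sigma'$ by (i).

Suppose that $\sigma=s^*$, so that $\sigma'<s^*$. By $(\ast)$, $L_s$ hits $R'$ for all $s$ close to $s^*$, and it does so at bounded abscissa. But $x_R(s)$ tends to infinity as $s$ increases to $s^*$, so $R$ is not the first ray hit on the left interval. The case $\sigma'=s^*$ is excluded in the same way.

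Hence $\sigma'<s^*<\sigma$. By $(\ast)$, for all $s$ close to $s^*$ the ray $L_s$ hits both $R$ and $R'$, and neither at its starting point. We have $x_R(s)<x_{R'}(s)$ just to the left of $s^*$, and the opposite inequality just to the right. So $L_{s^*}$ hits $R$ and $R'$ in the same point, which contradicts (ii).
\end{proof}

The last lemma will force two edges to cross for a second time.

\begin{lemma}
\label{lemma:wedge}
Let $e,f$ be segments with a common endpoint $z$, and let $e',f'$ be segments with a common endpoint $z'$. Suppose that $z,z'$ lie in the quadrant $x,y>0$ and that the other four endpoints lie in the quadrant $x,y<0$. Suppose further that
\begin{enumerate}[(i)]
\item $e$ and $e'$ are disjoint and cross the negative $y$-axis, $e$ doing so nearer to the origin; and
\item $f$ and $f'$ are disjoint and cross the negative $x$-axis, $f'$ doing so nearer to the origin.
\end{enumerate}
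Then $e$ and $f'$ cross at a point with positive abscissa.
\end{lemma}

\begin{proof}
We regard the four segments as graphs of increasing linear functions. Let $\xi>0$ be the smaller of the abscissas of $z$ and $z'$. By (i), $e'<e$ on $[0,\xi]$. At the zero of $f'$ the function $f$ is already positive, so $f'<f$ on $[0,\xi]$. Moreover, $e(0)<0<f'(0)$.

If $\xi$ is the abscissa of $z$, then $e(\xi)=f(\xi)>f'(\xi)$. Otherwise $e(\xi)>e'(\xi)=f'(\xi)$. In both cases $e-f'$ vanishes somewhere in $(0,\xi)$.
\end{proof}

\section{Embeddability in three layers}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
For $i=1,2,3$ let $C_i$ be the set of directions that differ from $i\cdot120^\circ$ by less than $\varepsilon$. Since $\varepsilon<30^\circ$, the following holds whenever $\{i,j,k\}=\{1,2,3\}$ and $d_i,d_j,d_k$ are vectors with directions in $C_i,C_j,C_k$:
\begin{equation}
\label{eq:span}
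d_i,d_j \mbox{ are linearly independent, and } -d_k=\lambda d_i+\mu d_j \mbox{ with } \lambda,\mu>0.
\end{equation}

Order the vertices so that each has at most two earlier neighbors. We place them one by one, and color every edge 1, 2 or 3 when its later endpoint is placed. We keep three families of rays $\mathcal{R}_1,\mathcal{R}_2,\mathcal{R}_3$, initially empty, and maintain the following properties.
\begin{enumerate}[(a)]
\item No three of the vertices placed so far are collinear.
\item The family $\mathcal{R}_i$ is $C_i$-regular.
\item The rays of $\mathcal{R}_i$ correspond bijectively to the edges of color $i$. The ray of an edge starts at its earlier endpoint and passes through its later endpoint.
\item If a vertex has two earlier neighbors, then its edges to them have different colors.
\end{enumerate}

Let $w$ be the next vertex. We say that a point is \emph{available} if it is not a placed vertex and lies on no line through two placed vertices. Every nonempty open set contains available points.

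If $w$ has no earlier neighbor, we put it at any available point. Suppose that it has exactly one, $u$. By Lemma~\ref{lemma:escape} there is an available point such that the ray from $u$ through it is free for $\mathcal{R}_1$. We put $w$ there, give $uw$ color 1, and add the ray to $\mathcal{R}_1$.

Now suppose that $w$ has two earlier neighbors $u$ and $v$. For each $i$, Lemma~\ref{lemma:escape} gives an open interval of directions of rays from $u$ that are free for $\mathcal{R}_i$, and another such interval for $v$. From these six intervals we choose rays $U_1,U_2,U_3$ starting at $u$ and $W_1,W_2,W_3$ starting at $v$, so that no $U_i$ contains $v$ and no $W_i$ contains $u$. Let $d_i$ be a direction vector of $U_i$.

By~(\ref{eq:span}), the rays $U_1,U_2,U_3$ cut the plane into three convex sectors. The point $v$ lies in the interior of one of them, say
$$v=u+\lambda_0d_i+\mu_0d_j,\qquad \lambda_0,\mu_0>0.$$
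Let $k$ be the third color. By~(\ref{eq:span}), applied to $d_i,d_j$ and the direction of $W_k$, both coefficients decrease linearly as we move along $W_k$. They do not vanish simultaneously, because $W_k$ avoids $u$. Hence $W_k$ crosses $U_i$ or $U_j$, say $U_i$, at a point $w_0$ different from $u$ and $v$.

For every point sufficiently close to $w_0$, the ray from $u$ through it is free for $\mathcal{R}_i$, and the ray from $v$ through it is free for $\mathcal{R}_k$. We put $w$ at an available point of this kind. We give $uw$ color $i$ and $vw$ color $k$, and add the two rays to $\mathcal{R}_i$ and $\mathcal{R}_k$, respectively. As $i\ne k$, each family receives at most one ray, and this ray is free. So (a)--(d) are preserved.

Consider the final drawing. By (b) and (c), a point common to two edges of the same color is a vertex, and by (a) it is an endpoint of both. Thus each color class is a layer. The last vertex of a monochromatic cycle would violate (d), so each color class is a forest. Finally, two crossing edges have different colors. Their rays therefore make an angle that differs from $120^\circ$ by less than $2\varepsilon$, and so their lines make an angle larger than $60^\circ-2\varepsilon$.
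\end{proof}

\section{Non-embeddability without three pairwise crossing edges}

We define a graph $G_n$ with vertex set $V_0\cup V_1\cup V_2\cup V_3$. The set $V_0$ has $n$ elements. For $i=1,2,3$, the set $V_i$ contains one new vertex for each pair of distinct vertices of $V_{i-1}$. This vertex is adjacent to both members of the pair, and we call it their \emph{child}. There are no other edges, so $G_n$ is 2-degenerate.

We show that $G_n$ proves Theorem~\ref{thm:lower} when $n$ is large. Suppose to the contrary that we are given a drawing of $G_n$ with no three pairwise crossing edges. We may assume that it is in general position.

\paragraph{Outline}
In the first stage we find a large grid of edges with a vertex of $V_1$ in every cell. The rows and columns of this grid act as tubes, since an edge that starts in a cell must follow one of them. In the second stage we pass to a uniform subset of the rows and columns, and show that children cannot escape from the grid. In the third stage we find a tube containing three vertices that have a common neighbor nearby and that each send long edges in both directions. These edges do not fit into the tube.

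\bigskip

A \emph{grid} consists of a convex quadrilateral $Q$ and two families of edges, the \emph{horizontal walls} $h_0,\ldots,h_m$ and the \emph{vertical walls} $g_0,\ldots,g_m$, with the following properties. Walls of the same family are disjoint. Every horizontal wall crosses every vertical wall, and the crossings appear along each wall in the order of the indices. The quadrilateral $Q$ is the one bounded by $h_0,g_0,h_m,g_m$.

The part of $Q$ between two consecutive horizontal walls is a \emph{row}, and the part between two consecutive vertical walls is a \emph{column}. A row and a column intersect in a \emph{cell}. All these regions are convex. The words ``horizontal'' and ``vertical'' are only names. In the same spirit, we say that rows are numbered from bottom to top and columns from left to right.

\begin{proposition}
\label{prop:tubes}
In any grid the following hold.
\begin{enumerate}[(i)]
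\item Two edges that cross the same wall do not cross each other.
\item No edge crosses both a horizontal and a vertical wall. Hence, if an edge $e$ has an endpoint in the interior of $Q$, then $e\cap Q$ is contained in the row or in the column of this endpoint.
\end{enumerate}
\end{proposition}

\begin{proof}
A violation of either statement gives three pairwise crossing edges.
\end{proof}

An \emph{$m$-array} in a grid is a family of vertices $v_{ij}$, $i,j\in[m]$, all from $V_1$ or all from $V_2$, such that $v_{ij}$ lies inside the cell in row $r_i$ and column $c_j$, where $r_1<\dots<r_m$ and $c_1<\dots<c_m$.

\paragraph{Stage 1}
We begin by finding the grid.

\begin{lemma}
\label{lemma:grid}
For every $m$, if $n$ is sufficiently large, then the drawing contains a grid with an $m$-array of vertices of $V_1$.
\end{lemma}

\begin{proof}
Split $V_0$ into two parts of nearly equal size, with vertices $a_1,a_2,\ldots$ and $b_1,b_2,\ldots$. Let $w_{st}$ be the child of $a_s$ and $b_t$. We write $A_{st}$ for the edge $a_sw_{st}$ and $B_{st}$ for the edge $b_tw_{st}$, both directed towards $w_{st}$. We call $s$ a first index and $t$ a second index.

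Let $N=2m+2$. For $0\le k,l\le3$, color each pair consisting of a $k$-set $S$ of first indices and an $l$-set $T$ of second indices by the list of orientations of all triples among the points $a_s,b_t,w_{st}$ with $s\in S$ and $t\in T$. We apply Lemma~\ref{lemma:ramsey} successively to these colorings and renumber. We may then assume that $s,t$ range over $[N]$ and that the drawing is \emph{uniform} in the following sense. The orientation of a triple of the points $a_s,b_t,w_{st}$ depends only on their letters, on the relative order of their first indices, and on the relative order of their second indices. Consequently, whether two of our edges cross depends only on the same data.

No two edges $A_{st},A_{s't'}$ cross. Indeed, if they did, we could assume $s<s'$. According to whether $t<t'$, $t=t'$ or $t>t'$, uniformity would make
$$A_{11},A_{22},A_{33},\qquad\mbox{or}\qquad A_{11},A_{21},A_{31},\qquad\mbox{or}\qquad A_{13},A_{22},A_{31}$$
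pairwise crossing. Likewise, no two edges $B_{st},B_{s't'}$ cross.

The paths $A_{st}\cup B_{st}$ form a drawing of $K_{N,N}$. By Lemma~\ref{lemma:k33}, some $A_{st}$ crosses some $B_{s't'}$ with $s\ne s'$ and $t\ne t'$. After reversing the order of the first or second indices if necessary, we have
\begin{equation}
\label{eq:cross}
A_{st}\mbox{ crosses }B_{s't'}\quad\mbox{whenever } s<s' \mbox{ and } t'<t.
\end{equation}

For $s,t<N$ put $H_s=A_{sN}$ and $K_t=B_{Nt}$. The edges $H_s$ are pairwise disjoint, and so are the edges $K_t$. By~(\ref{eq:cross}) every $H_s$ crosses every $K_t$, and by uniformity all these crossings have the same sense.

Of two disjoint segments, one lies on one side of the line through the other. Thus the order in which $K_t$ meets $H_s$ and $H_{s'}$ is determined by the sense of the crossings and by the orientations of triples of endpoints of $H_s$ and $H_{s'}$. It is therefore the same for all $t$ and all $s<s'$. So the edges $H_s$ appear along each $K_t$ in the order of their indices, or its reverse, and symmetrically for the edges $K_t$ along each $H_s$.

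Any $H_s,H_{s'},K_t,K_{t'}$ with $s\ne s'$ and $t\ne t'$ bound a convex quadrilateral. To see this, note that $K_t$ and $K_{t'}$ cross $H_s$ in the same sense and meet $H_s,H_{s'}$ in the same order. Hence the two corners on $H_{s'}$ lie on the same side of the line through $H_s$. The same argument applies to the other three sides.

Fix $s,t$ with $2\le s,t\le N-2$, and let $D$ be the quadrilateral bounded by $H_{s-1}$, $H_{s+1}$, $K_{t-1}$ and $K_{t+1}$. We claim that $w_{st}\in D$.

By~(\ref{eq:cross}), $A_{st}$ crosses $K_{t-1}$. We first show that it does so between $H_{s-1}$ and $H_{s+1}$. The edges $A_{st}$, $H_s$ and $K_{t-1}$ bound a triangle with apex $a_s$ and base on $K_{t-1}$. If the assertion fails, then $H_{s'}$ crosses this base for some $s'\in\{s-1,s+1\}$. The points $a_s$ and $a_{s'}$ are on the same side of the line through $K_{t-1}$, and $H_{s'}$ crosses neither $A_{st}$ nor $H_s$. Hence $a_{s'}$ is inside the triangle. But then the line $a_sa_{s'}$ separates $w_{st}$ from $w_{sN}$, contrary to uniformity.

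Thus $A_{st}$ crosses the side of $D$ on $K_{t-1}$. It crosses neither $H_{s-1}$ nor $H_{s+1}$. Also $a_s\notin D$, since $H_s$ crosses two opposite sides of the convex set $D$. So if $w_{st}\notin D$, then $A_{st}$ joins the sides of $D$ on $K_{t-1}$ and $K_{t+1}$. By symmetry, $B_{st}$ then joins the other two sides, and the two edges meet in $D$. This is impossible, as their only common point is $w_{st}$. The claim follows.

We take $H_1,H_3,\ldots,H_{2m+1}$ and $K_1,K_3,\ldots,K_{2m+1}$ as the walls, and the vertices $w_{2i,2j}$, $i,j\in[m]$, as the array.
\end{proof}

\paragraph{Stage 2}
From now on the grid is fixed. Two vertices $v_{ij},v_{i'j'}$ of an array with $i<i'$ form an \emph{ascending pair} if $j<j'$, and a \emph{descending pair} if $j>j'$. In both cases we call $v_{ij}$ the \emph{lower} vertex and $v_{i'j'}$ the \emph{upper} vertex.

We assign a \emph{type} to each such pair. Suppose first that its child lies in $Q$. By Proposition~\ref{prop:tubes}(ii), the child lies either in the row of the lower vertex and the column of the upper one, or in the row of the upper vertex and the column of the lower one. These are the two \emph{inner} types. If the child lies outside $Q$, then the edge from the lower vertex to the child leaves $Q$ through a side $\sigma$, and the edge from the upper vertex leaves through a side $\tau$. In this case the pair has the \emph{outer} type $(\sigma,\tau)$. There are 18 types in all.

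An array is \emph{uniform} if all its ascending pairs have the same type and all its descending pairs have the same type.

\begin{lemma}
\label{lemma:inner}
In a uniform $m$-array with $m\ge5$, all ascending and descending pairs have inner types.
\end{lemma}

\begin{proof}
Reversing the order of the columns exchanges ascending and descending pairs, so it is enough to consider the former. Suppose that they all have the outer type $(\sigma,\tau)$.

If $\sigma=\tau$, consider the edges joining $v_{11},\ldots,v_{55}$ to the children of their ten pairs. All these edges cross the same wall. By Proposition~\ref{prop:tubes}(i) they form a crossing-free subdivision of $K_5$, which is impossible.

So $\sigma\ne\tau$. The child of every ascending pair is separated from the interior of $Q$ both by the line through $\sigma$ and by the line through $\tau$. In particular, these lines are not parallel. We choose affine coordinates in which the first line is the $y$-axis, the second is the $x$-axis, and the interior of $Q$ lies in the quadrant $x,y<0$. The children then lie in the quadrant $x,y>0$. Let $o$ be the origin.

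We are going to choose two disjoint ascending pairs $P$ and $P'$. Let $e$ and $f$ be the edges from the lower and upper vertex of $P$ to its child, and define $e'$ and $f'$ for $P'$ in the same way. By Proposition~\ref{prop:tubes}, $e$ and $e'$ are disjoint, $f$ and $f'$ are disjoint, and each of the four edges follows its row or column until it leaves $Q$. We shall arrange that
\begin{equation}
\label{eq:nearer}
e \mbox{ crosses }\sigma\mbox{ nearer to $o$ than $e'$ does, and } f' \mbox{ crosses }\tau\mbox{ nearer to $o$ than $f$ does.}
\end{equation}
Then, by Lemma~\ref{lemma:wedge}, $e$ and $f'$ cross outside $Q$.

Suppose that $\sigma$ and $\tau$ are adjacent sides, so that $o$ is their common corner. We give one pair the row indices $1,2$ and the other $3,4$, and we do the same with the column indices. We make these two choices so that $P'$ is the pair nearer to $\sigma$ and $P$ is the pair nearer to $\tau$. Then~(\ref{eq:nearer}) holds. On their way to $\sigma$ and $\tau$, one of $e,f'$ follows a row and the other a column, and both pass completely through the cell where this row and column meet. So $e$ and $f'$ cross inside $Q$ as well. But two segments cannot cross twice.

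Now suppose that $\sigma$ and $\tau$ are opposite sides. Exchanging the roles of rows and columns if necessary, we assume that they lie on vertical walls. One of the two remaining sides of $Q$ is the nearer one to $o$ along both $\sigma$ and $\tau$. If it is the top side, we give $P$ the row indices $2,3$ and $P'$ the row indices $1,4$. If it is the bottom side, we give $P$ the indices $1,4$ and $P'$ the indices $2,3$. In either case~(\ref{eq:nearer}) holds. We give one pair the column indices $1,2$ and the other $3,4$, so that $P'$ is the pair nearer to $\sigma$. Then $e$ and $f'$ both cross a vertical wall that separates $P$ from $P'$. Since they also cross each other, this contradicts Proposition~\ref{prop:tubes}(i).
\end{proof}

\begin{corollary}
\label{cor:inner}
For all $m\ge5$ and $k\ge1$ there is an $M=M(m,k)$ with the following property. Given $k$ $M$-arrays in the grid, there are $m$-element sets $I,J\subseteq[M]$ such that the restriction of each array to $I\times J$ is uniform, and all its ascending and descending pairs have inner types.
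\end{corollary}

\begin{proof}
Two row indices and two column indices determine one ascending and one descending pair in each array. Color this choice of indices by the list of the $2k$ types, and apply Lemmas~\ref{lemma:ramsey} and~\ref{lemma:inner}.
\end{proof}

\paragraph{Stage 3}
We can now finish the argument.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $M=M(5,25)$, and choose $n$ so large that Lemma~\ref{lemma:grid} gives a grid with an $M(6M,1)$-array in $V_1$. By Corollary~\ref{cor:inner} we obtain a $6M$-array $(v_{ij})$ in $V_1$ whose ascending pairs all have the same inner type. Exchanging the roles of rows and columns if necessary, we assume that the child of every ascending pair lies in the row of its lower vertex and the column of its upper vertex.

Divide this array into $6\times6$ \emph{blocks}, indexed by $(i,j)\in[M]^2$. In the block $(i,j)$ we put
$$p_a^{ij}=v_{6(i-1)+a,\;6(j-1)+1}\quad(1\le a\le5),\qquad q_b^{ij}=v_{6i,\;6(j-1)+b}\quad(2\le b\le6).$$
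The vertices $p_a^{ij}$ and $q_b^{ij}$ form an ascending pair. Their child $z_{ab}^{ij}\in V_2$ therefore lies in the row of $p_a^{ij}$ and the column of $q_b^{ij}$.

For each of the 25 choices of $(a,b)$, the vertices $z_{ab}^{ij}$, $i,j\in[M]$, form an $M$-array. We apply Corollary~\ref{cor:inner} to these arrays and get 5-element sets $I$ and $J$. Consider the block indexed by the middle elements of $I$ and $J$. We omit the superscripts for its vertices, and let $B$ be the smallest quadrilateral bounded by four walls that contains its 36 cells.

We say that a vertex $z_{ab}$ \emph{reaches right} if it has a neighbor in its own row and in a column to the right of $B$. Reaching left, up and down are defined analogously. In its restricted array, $z_{ab}$ forms a pair of inner type with the vertex in the upper right corner. The child of this pair shows that $z_{ab}$ reaches right or up. The other three corners show that it reaches left or up, right or down, and left or down. Hence every $z_{ab}$ reaches both left and right, or both up and down.

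One of these alternatives holds for at least 13 of the 25 vertices. Suppose that it is the first. The other case is symmetric, with the vertices $q_b$ in place of the vertices $p_a$. For some $a$, three of the vertices $z_{ab}$ reach both left and right. We denote them by $z_1,z_2,z_3$, and write $p=p_a$. The vertices $p,z_1,z_2,z_3$ lie in the same row and in four different columns. Let $S$ be the intersection of this row with $B$.

Consider the three edges $pz_k$, together with one edge from each $z_k$ witnessing that it reaches left and one witnessing that it reaches right. All nine edges lie in the row, by convexity. We claim that no two of them cross in $S$.

Suppose that two of them cross in $S$, at a point of a column $\gamma$. Each of the nine edges has its endpoints in different columns. So each of the two crosses at least one of the walls bounding $\gamma$, and it crosses both unless it has an endpoint in $\gamma$. The only endpoints in $S$ are $p,z_1,z_2,z_3$, and at most one of them is in $\gamma$. As crossing edges have no common endpoint, at most one of the two edges has an endpoint in $\gamma$. Therefore they cross a common wall, which contradicts Proposition~\ref{prop:tubes}(i). This proves the claim.

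The two witnessing edges at $z_k$ give an arc $\pi_k$ in $S$ that passes through $z_k$ and joins the left side of $S$ to its right side. By the claim, the arcs $\pi_1,\pi_2,\pi_3$ are pairwise disjoint. So one of them, say $\pi_2$, separates the other two in $S$. The path $z_1pz_3$ lies in $S$, and hence it meets $\pi_2$. Its edges share no endpoint with the edges of $\pi_2$, so two of the nine edges cross in $S$. This contradiction completes the proof.
\end{proof}

\section{Concluding remarks}

We have shown that three is the exact number of layers required by 2-degenerate graphs, and that three pairwise crossing edges cannot always be avoided. The graph in Theorem~\ref{thm:lower} is very large, because Ramsey's theorem is applied repeatedly. It would be interesting to find a small one. We also do not know whether crossing angles of at least $60^\circ$ can always be attained.

The construction in Section 3 is online: a vertex is never moved, and an edge is never recolored. Vertices that come first and have no edges among them can be put at arbitrary points in general position. In particular, if every edge of an arbitrary graph is subdivided once, then the result can be drawn in three layers with the original vertices at any prescribed points in general position. On the other hand, the free intervals of Lemma~\ref{lemma:escape} may shrink quickly, and we have no polynomial bound on the size of the coordinates.

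Finally, our construction needs an ordering in which every vertex has at most two earlier neighbors. A union of two forests need not have such an ordering. We ask whether three layers suffice for these graphs as well.

\end{document}
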